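\documentclass[12pt]{amsart}
\usepackage{amssymb,a4wide,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\shE}{\mathcal{E}}
\newcommand{\shM}{\mathcal{M}}
\newcommand{\shR}{\mathcal{R}}
\newcommand{\fom}{\mathfrak{m}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cd}{\operatorname{cd}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\Mult}{\operatorname{Mult}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\trop}{\mathrm{trop}}
\newcommand{\cyc}{\mathrm{cyc}}
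\newcommand{\eps}{\epsilon}
\newcommand{\br}[3]{[{#1},{#2},{#3}]}

\begin{document}

\title[Tropical mirror symmetry for $\PP^2$ and Stokes' theorem]
{Tropical mirror symmetry for $\PP^2$ and Stokes' theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section*{Introduction.}

The mirror of $\PP^2$ is the function $W_0=x_0+x_1+x_2$ on the torus
$x_0x_1x_2=\kappa$. Barannikov \cite{Bar} recovered big quantum cohomology
from the oscillatory integrals of deformations of $W_0$, using coordinates
on the deformation space which are only defined implicitly. In \cite{Gr},
Gross made these explicit. He chose points $Q,P_1,\ldots,P_k\in\RR^2$ and
deformed $W_0$ to a function $W_k(Q)$ counting Maslov index two tropical
disks which end at $Q$ and pass through some of the $P_i$. His main theorem
says that the three oscillatory integrals of $W_k(Q)$ are the components of
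a tropical $J$-function, whose coefficients count tropical curves with one
vertex of high valency.

The proof in \cite{Gr} has two long parts. The first shows that the
integrals do not depend on the points. It uses scattering diagrams in
dimensions two and three, and follows broken lines through the
singularities of these diagrams. The second evaluates the integrals by
moving $Q$ to infinity and recording what happens at each wall and each
singular point. Both parts split into many cases. The same route is taken
in \cite{Book} and in Overholser's extension \cite{Ov}.

The purpose of this paper is to give a short proof of the whole theorem.
The idea is to replace each $P_i$ by a bump two-form $\mu_i$ of total mass
one, and to put $\mu=\sum u_i\mu_i$ with $u_i^2=0$. The count of Maslov index
two disks then becomes a smooth function $W$ of the endpoint, and the count
of Maslov index zero disks becomes a one-form $A$. Both take values in the
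Poisson algebra of the mirror, and the Bianchi identity shows in a few
lines that
\[
\dd W+\{A,W\}=0,\qquad \dd A+\tfrac12\{A,A\}+\mu W=0.
\]
This remains true when the bumps move, and the first equation then says
that the periods of $e^W$ are constant. To evaluate them, we apply Stokes'
theorem on the cones of the fan of $\PP^2$, translated to $Q$. This writes
a period as a value at $Q$, plus integrals over three rays, plus integrals
over three sectors. These are, term by term, the tropical counts defined
by Gross. No scattering diagrams or broken lines are needed, and no
non-generic tropical curve has to be examined.

Several ingredients come from earlier work. The closest is that of Chan
and Ma \cite{CM}, which builds on \cite{CLM}. They solve a Maurer--Cartan
equation for polyvector fields by Kuranishi's sum over trees, with
smoothed delta forms at the $P_i$ as input. In a semi-classical limit they
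recover $W_k(Q)$ and its wall-crossing formula in $Q$. The two equations
above are a Hamiltonian form of their equation. Losev and Lysov
\cite{LL1,LL2} also express tropical counts by differential forms, and use
integration along rays as a propagator, as I do here. The description of
tropical multiplicities by iterated brackets is due to Mandel and Ruddat
\cite{MR}. Lemma \ref{descent} is a case of the principle, familiar from
\cite{BK}, that the exponential of a Maurer--Cartan element is closed.
Finally, the plan of splitting a period into pieces indexed by cones, each
of which vanishes at infinity along its cone, is Gross's own
\cite[\S5]{Gr}.

What I believe to be new is the use of an exact solution, in a family, to
move the $P_i$; the half-plane estimate of Lemma \ref{halfplane}, which
replaces the asymptotic study of broken lines; and the evaluation of all
three periods by Stokes' theorem. The two non-compact cycles are the
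difficult ones. The period over the compact cycle is a residue, and has
been computed for all toric Fano surfaces by Hong, Lin and Zhao \cite{HLZ}.

In \S1 we compute the periods of monomials. In \S\S2 and 3 we recall the
tropical definitions and state the theorem. The forms $W$ and $A$ are
constructed in \S4, and the periods are evaluated in \S5. No result of
\cite{Gr} is used. The only outside input is the standard description of
the cycles of the undeformed function $W_0$, stated at the start of \S1.

\section{The mirror of $\PP^2$ and its periods}

Let $\check X_\kappa=\{x_0x_1x_2=\kappa\}\subseteq(\CC^\times)^3$, with the form
$\Omega=\dd\log x_1\wedge\dd\log x_2$ and the function $W_0=x_0+x_1+x_2$. For
$n=(n_0,n_1,n_2)\in\NN^3$ write $z^n=x_0^{n_0}x_1^{n_1}x_2^{n_2}$ and
$|n|=n_0+n_1+n_2$.

We use the following standard facts; see \cite[\S3.3]{Ir}. The rapid decay
homology groups $H_2(\check X_\kappa,\operatorname{Re}(\sum a_jx_j)\ll0;\CC)$, for
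$\kappa,a_0,a_1,a_2\in\CC^\times$, form a local system of rank three. The
Lefschetz thimbles of the three critical points give a basis, and
oscillatory integrals over flat sections may be differentiated under the
integral sign. Let $\shR$ be the restriction of this local system to
$a_0=a_1=a_2=q$.

Throughout, $\alpha$ is a variable with $\alpha^3=0$, and
$t^\alpha=\exp(\alpha\log t)$. Define $c(\ell)\in\CC[\alpha]/(\alpha^3)$ for
$\ell\in\ZZ$ by
\begin{equation}\label{crec}
c(0)=1,\qquad c(\ell-1)=(\ell+\alpha)\,c(\ell).
\end{equation}
Thus $c(\ell)=\prod_{a=1}^{\ell}(a+\alpha)^{-1}$ for $\ell\ge0$, while
$c(-1)=\alpha$ and $c(\ell)$ is divisible by $\alpha$ for all $\ell<0$.

\begin{lemma}\label{periods}
There is a multi-valued basis $\Xi_0,\Xi_1,\Xi_2$ of $\shR$, unique once
branches of $\log q$ and $\log\kappa$ are chosen, such that for all $n\in\NN^3$
\[
\sum_{i=0}^2\alpha^i\int_{\Xi_i}z^ne^{qW_0}\Omega
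=q^{-|n|}\sum_{d\ge0}(q^3\kappa)^{d+\alpha}\prod_{j=0}^2c(d-n_j).
\]
In this basis the monodromy around $q=0$ is $\exp(6\pi\sqrt{-1}\,\mathsf N)$,
where $\mathsf N\Xi_i=\Xi_{i-1}$ and $\mathsf N\Xi_0=0$.
\end{lemma}

In particular, this basis satisfies conditions (M1) and (M3) of
\cite[\S1]{Gr}. The lemma is well known, compare
\cite[Proposition 3.1]{Bar} and \cite[Lemma 5.2]{Gr}, and we include the
proof for completeness.

\begin{proof}
The scaling $x_j\mapsto a_jx_j$ preserves $\Omega$ and identifies
$(\check X_\kappa,\sum a_jx_j)$ with $(\check X_t,W_0)$, where
$t=a_0a_1a_2\kappa$. So for a flat section $\Xi$, the integral
$\int_\Xi e^{\sum a_jx_j}\Omega$ is a function $f_\Xi(t)$. Applying
$\prod_ja_j\partial/\partial a_j$ gives
\[
(t\,\partial/\partial t)^3f_\Xi=tf_\Xi.
\]
Take $\kappa=1$ and let $a_j=q$ go to infinity along a general ray. By
stationary phase, the three thimbles have periods asymptotic to non-zero
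multiples of $q^{-1}e^{3\zeta q}$, $\zeta^3=1$. These are linearly independent,
so $\Xi\mapsto f_\Xi$ is an isomorphism onto the space of solutions.

By \eqref{crec} and $c(-1)^3=0$, the series $\sum_{d\ge0}c(d)^3t^{d+\alpha}$ is
a solution. Its coefficients of $1,\alpha,\alpha^2$ have leading terms
$1,\log t,\frac12(\log t)^2$, and so correspond to a basis
$\Xi_0,\Xi_1,\Xi_2$. Now apply $\prod_j(\partial/\partial a_j)^{n_j}$, using
$\frac{\partial}{\partial a}\big(c(\ell)a^{\ell+\alpha}\big)=c(\ell-1)a^{\ell-1+\alpha}$,
and set $a_j=q$. This gives the formula. The monodromy is that of the
factor $q^{3\alpha}$.
\end{proof}

\section{Tropical disks}

Let $M=\ZZ^2$, $M_\RR=\RR^2$, and write $a\wedge b=\det(a,b)$. Put
$m_0=(-1,-1)$, $m_1=(1,0)$, $m_2=(0,1)$, with indices read modulo $3$, so that
$m_j\wedge m_{j+1}=1$. The fan $\Sigma$ of $\PP^2$ consists of $\{0\}$, the rays
$\rho_j=\RR_{\ge0}m_j$ and the cones $\sigma_{j,j+1}=\rho_j+\rho_{j+1}$. We write
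$\Int\sigma$ for the relative interior of a cone. For $n\in\NN^3$ let
$r(n)=\sum n_jm_j$. Let
\[
R_k=\CC[u_1,\ldots,u_k]/(u_1^2,\ldots,u_k^2),\qquad u_I=\prod_{i\in I}u_i.
\]

\begin{definition}
A (rational) \emph{tropical curve} is a map $h:\Gamma\to M_\RR$ from a finite
tree, with unbounded external edges and with all vertices at least
trivalent, subject to the following conditions.
\begin{enumerate}
\item A bounded edge has a positive integer weight, and is embedded as a
segment of rational slope.
\item An unbounded edge is either a \emph{leg}, of weight one and embedded
as a translate of some $\rho_j$, or a \emph{marked edge}, of weight zero and
contracted.
\item At each vertex, the weighted primitive outgoing vectors sum to zero.
\end{enumerate}
Marked edges carry distinct labels, legs are unlabelled, and curves are
taken up to isomorphism. The \emph{degree} $\Delta(h)\in\NN^3$ counts the legs
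in each direction.

A \emph{tropical disk} is defined in the same way, except that $\Gamma$ has
one univalent vertex, the \emph{root}, whose edge is unmarked and at which
(3) is not imposed. A single leg is a disk. The labels of a disk form a set
$I(h)\subseteq\{1,\ldots,k\}$, and its \emph{Maslov index} is
$2(|\Delta(h)|-|I(h)|)$.

Following Mikhalkin \cite{Mik}, a trivalent vertex has multiplicity $1$ if
it lies on a marked edge, and otherwise $|a\wedge b|$, where $a,b$ are two of
its weighted outgoing vectors. For a trivalent disk, $\Mult(h)$ is the
product of these numbers over all vertices but the root.
\end{definition}

\begin{definition}
For general $Q,P_1,\ldots,P_k\in M_\RR$, Gross's potential is
\[
W_k(Q)=y_0+\sum_h\Mult(h)\,u_{I(h)}z^{\Delta(h)}.
\]
Here $y_0$ is a formal variable, and $h$ runs over the Maslov index two disks
which send the root to $Q$ and the edge labelled $i$ to $P_i$ for all
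$i\in I(h)$.
\end{definition}

We now make ``general'' precise, and carry out the one dimension count
that we need. A \emph{branch} is either a disk, or a single marked edge with
its endpoint as root. Its \emph{type} $\tau$ is the underlying rooted tree,
together with the labels of the marked edges and the directions of the
legs. Put
\[
v(\tau)=r(\Delta(\tau)),\qquad \cd\tau=1+|I(\tau)|-|\Delta(\tau)|.
\]
So disks of Maslov index two and zero have $\cd=0$ and $\cd=1$, and a marked
edge has $\cd=2$. The number $e(\tau)$ of bounded edges satisfies
\begin{equation}\label{edges}
e(\tau)\le|\Delta(\tau)|+|I(\tau)|-1=2|I(\tau)|-\cd\tau,
\end{equation}
with equality exactly when all vertices but the root are trivalent.

An edge $E$, with everything beyond it, forms a sub-branch $\tau_E$. By
balancing, the weighted vector of $E$ pointing away from the root is
$v(\tau_E)$. A branch of type $\tau$ is therefore given by the position $\xi$ of
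its root and a length $s_E>0$ for each bounded edge. The marked edge $i$ is
then at $\xi+\sum s_Ev(\tau_E)$, the sum being over the bounded edges between
it and the root.

\begin{definition}\label{general}
A \emph{bouquet} is a set $B$, possibly empty, of types with $\cd\tau\ge0$ whose
label sets are non-empty and disjoint. There are finitely many bouquets.
Define $I(B)$ by taking the union over $\tau\in B$, and $\Delta(B)$, $\cd B$, $e(B)$
by taking sums. For $\sigma\in\Sigma$, placing all the roots at one point of
$\sigma$ and recording the positions of the marked edges defines a linear map
\[
\ev_{B,\sigma}:\sigma\times\RR_{\ge0}^{e(B)}\longrightarrow M_\RR^{I(B)}.
\]
Its image is a polyhedral cone $C_{B,\sigma}$. We call $Q,P_1,\ldots,P_k$
\emph{general} if, for all $B$ and $\sigma$, the point $(P_i-Q)_{i\in I(B)}$ is not
on the boundary of $C_{B,\sigma}$ in $M_\RR^{I(B)}$.

A \emph{realization} of $(B,\sigma)$ is a preimage of this point in
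$\Int\sigma\times\RR_{>0}^{e(B)}$. In other words, it is a set of branches of
the given types through the $P_i$, with common root in $Q+\Int\sigma$. We call
$(B,\sigma)$ \emph{rigid} if it has a realization and $\cd B=\dim\sigma$.
\end{definition}

Generality excludes only finitely many polyhedra of positive codimension.
It is preserved by permuting or forgetting some of the $P_i$.

Write $\tau'\vee\tau''$ for the tree obtained by identifying the roots of $\tau'$
and $\tau''$ and attaching a new root edge there. Then $v$ is additive, and
$\cd(\tau'\vee\tau'')=\cd\tau'+\cd\tau''-1$.

\begin{definition}\label{admissible}
\emph{Admissible} types are defined recursively. Legs and marked edges are
admissible. If $\tau'$ and $\tau''$ are admissible with disjoint labels, then
$\tau'\vee\tau''$ is admissible provided that either
\begin{enumerate}
\item[(a)] $\tau'$ is a marked edge and $\cd\tau''=0$; or
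\item[(b)] $\cd\tau'=1$, $\cd\tau''\in\{0,1\}$ and $v(\tau')\wedge v(\tau'')\ne0$.
\end{enumerate}
A bouquet is admissible if all its members are.
\end{definition}

\begin{lemma}\label{dimension}
Suppose the points are general and $(B,\sigma)$ has a realization. Then
$\cd B\le\dim\sigma$. If equality holds, then $\ev_{B,\sigma}$ is the restriction
of a linear isomorphism, the realization is unique, and $B$ is admissible.
\end{lemma}

\begin{proof}
The cone $C_{B,\sigma}$ has an interior point, so the underlying linear map is
onto. With \eqref{edges}, this gives
\[
\dim\sigma+e(B)\ge2|I(B)|\ge\cd B+e(B).
\]
If $\cd B=\dim\sigma$, it follows that the map is an isomorphism and the types
are trivalent. Let $\tau$ be a sub-branch with a bounded root edge. Its
lengths move only its own marked edges, so injectivity gives
$e(\tau)\le2|I(\tau)|$. The positions of these marked edges depend only on the far
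end of the root edge and on the other $e(\tau)-1$ lengths, so surjectivity
gives $2|I(\tau)|\le e(\tau)+1$. Hence $\cd\tau\in\{0,1\}$. Writing
$\tau=\tau'\vee\tau''$, we may thus assume that $(\cd\tau',\cd\tau'')$ is $(2,0)$,
with $\tau'$ a marked edge, or $(1,0)$ or $(1,1)$. In the last two cases $v(\tau')$
and $v(\tau'')$ are not parallel, since otherwise the vertex could slide along
their common line, contradicting injectivity.
\end{proof}

In particular, $W_k(Q)$ is well defined, and
\begin{equation}\label{Wk}
W_k(Q)=y_0+W_0+\sum_{(\{\tau\},\{0\})\text{ rigid}}
\Mult(\tau)\,u_{I(\tau)}z^{\Delta(\tau)}.
\end{equation}

\section{The descendent invariants and Gross's theorem}

Fix general points $Q,P_1,\ldots,P_k$. For an admissible bouquet $B$ with
$\cd B=\dim\sigma$, put
\[
w(B,\sigma)=\begin{cases}
v(\tau)\wedge m_j&\text{if $\sigma=\rho_j$ and $\tau\in B$ has $\cd\tau=1$,}\\
v(\tau)\wedge v(\tau')&\text{if $B$ has two members $\tau,\tau'$ with $\cd=1$,}\\
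1&\text{if $B$ has no member with $\cd=1$.}
\end{cases}
\]
In the second case we choose an order on $\tau,\tau'$. Giving a marked edge
multiplicity one, set
\[
\Mult(B,\sigma)=|w(B,\sigma)|\prod_{\tau\in B}\Mult(\tau).
\]

\begin{definition}
For $d\ge1$, $I\subseteq\{1,\ldots,k\}$ and $\sigma\in\Sigma$, let $\shM(d,I,\sigma)$ be the
set of tropical curves $h$ of degree $(d,d,d)$, with marked edges $E_i$, $i\in I$,
and one further marked edge $E_x$, such that:
\begin{enumerate}
\item $h(E_i)=P_i$ and $h(E_x)\in Q+\Int\sigma$;
\item the vertex $V_x$ of $E_x$ has valency $3d-|I|+1+\dim\sigma$;
\item the number $\ell_j(h)$ of legs at $V_x$ in direction $m_j$ is zero whenever
$m_j\in\sigma$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{cut}
Cutting at $V_x$, and discarding $E_x$ and the legs at $V_x$, gives a bijection
$h\mapsto B(h)$ from $\shM(d,I,\sigma)$ to the set of bouquets $B$ such that
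$(B,\sigma)$ is rigid, $I(B)=I$, and
\begin{equation}\label{fits}
\Delta(B)_j\le d\ \text{ for all $j$, with equality whenever $m_j\in\sigma$.}
\end{equation}
\end{lemma}

\begin{proof}
By (2), the values of $\cd$ on the branches at $V_x$ other than $E_x$ add up to
$\dim\sigma$. A branch without labels is a leg or has $\cd<0$. Discard the legs
and all branches with $\cd<0$. What remains realizes a bouquet $B$ with
$\cd B\ge\dim\sigma$, and the inequality is strict if some branch had $\cd<0$. By
Lemma \ref{dimension} there was no such branch, and $(B,\sigma)$ is rigid.
Since $\ell_j(h)=d-\Delta(B)_j$, we get \eqref{fits}.

Conversely, take the unique realization of $(B,\sigma)$, and attach to its root
$E_x$ and $d-\Delta(B)_j$ legs in direction $m_j$. The new vertex is balanced
because $r(d,d,d)=0$. As $d\ge1$ it has an unmarked edge, hence at least two, so
it is at least trivalent. Condition (2) follows from $\cd B=\dim\sigma$.
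\end{proof}

\begin{definition}\label{invariants}
For $h\in\shM(d,I,\sigma)$, with $\ell_j=\ell_j(h)$ and
$p_s=\sum_j\sum_{a=1}^{\ell_j}a^{-s}$, let
\[
\Mult_x^0(h)=\frac1{\ell_0!\ell_1!\ell_2!},\qquad
\Mult_x^1(h)=\frac{-p_1}{\ell_0!\ell_1!\ell_2!},\qquad
\Mult_x^2(h)=\frac{p_1^2+p_2}{2\,\ell_0!\ell_1!\ell_2!}.
\]
Let $S_0=Q$, let $S_1$ be the tropical line $Q+\bigcup_j\rho_j$, and let $S_2=M_\RR$.
For $0\le i\le2$ and $\nu=3d+i-2-|I|$, define
\[
\langle P_I,\psi^\nu S_i\rangle_d^\trop=
\sum_{\dim\sigma\le i}\ \sum_{h\in\shM(d,I,\sigma)}
\Mult_x^{i-\dim\sigma}(h)\Mult(B(h),\sigma).
\]
\end{definition}

This is \cite[Definition 3.4]{Gr}, with the cases collected into one
formula. The valency of $V_x$ is $\nu+3-(i-\dim\sigma)$, and the cases there
correspond to ours as follows.
\[
\begin{array}{c|cccccc}
(i,\dim\sigma)&(0,0)&(1,1)&(1,0)&(2,2)&(2,1)&(2,0)\\ \hline
\text{case}&\text{(1)}&\text{(2a)}&\text{(2b)}&\text{(3a), (3b)}&\text{(3c)}&\text{(3d)}
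\end{array}
\]
Since $V_x$ is at least trivalent, the sum is empty if $\nu<0$.

Expanding $\prod_a(1+\alpha/a)^{-1}$ shows that
$\sum_i\Mult_x^i(h)\alpha^i=c(\ell_0)c(\ell_1)c(\ell_2)$. By Lemma \ref{cut},
$\langle P_I,\psi^\nu S_i\rangle_d^\trop$ is therefore the coefficient of $\alpha^i$ in
\begin{equation}\label{Nd}
N_d(I):=\sum_{(B,\sigma)}\alpha^{\dim\sigma}\Mult(B,\sigma)
\prod_{j=0}^2c\big(d-\Delta(B)_j\big),
\end{equation}
where the sum is over the rigid pairs with $I(B)=I$ satisfying \eqref{fits}.
We use \eqref{Nd} to define $N_0(I)$ as well. For $d=0$, the bouquet is either
empty or a single marked edge $i$, and in the latter case $\sigma$ is the
two-dimensional cone containing $P_i-Q$. So
\begin{equation}\label{N0}
\sum_IN_0(I)u_I=1+\alpha^2(u_1+\cdots+u_k).
\end{equation}

\begin{theorem}[{Gross \cite[Theorem 3.6]{Gr}}]\label{independence}
The numbers $\langle P_I,\psi^\nu S_i\rangle_d^\trop$ depend only on $d$, $\nu$ and
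$i$, and not on the general points.
\end{theorem}

We may thus denote them by $\langle T_2^{|I|},\psi^\nu T_{2-i}\rangle_d^\trop$, where
$T_i\in H^{2i}(\PP^2,\CC)$ is the $i$-th power of the hyperplane class. The
\emph{tropical $J$-function} $J^\trop=\sum_iJ_i^\trop T_i$ is
\[
e^{q(y_0T_0+y_1T_1)}\bigg(T_0+qy_2T_2+\sum_{i=0}^2\sum_{d\ge1}
\sum_{\substack{l,\nu\ge0\\ l+\nu=3d+i-2}}
\langle T_2^l,\psi^\nu T_{2-i}\rangle_d^\trop\,
q^{\nu+2}e^{dy_1}\frac{y_2^l}{l!}\,T_i\bigg).
\]
Here is the main theorem.

\begin{theorem}[{Gross \cite[Theorem 3.8]{Gr}}]\label{main}
Let $Q,P_1,\ldots,P_k$ be general, let $\Xi_0,\Xi_1,\Xi_2$ be the basis of
Lemma \ref{periods}, and define $\varphi_0,\varphi_1,\varphi_2$ by
\[
\sum_{i=0}^2\alpha^i\int_{\Xi_i}e^{qW_k(Q)}\Omega
=q^{3\alpha}\sum_{i=0}^2\varphi_i\cdot(\alpha/q)^i.
\]
Put $y_1=\log\kappa$ and $y_2=u_1+\cdots+u_k$. Then
\[
\varphi_i=J_i^\trop(y_0,y_1,y_2).
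\]
In particular, $\varphi_i$ is a power series in $q$ of the form
$\delta_{0,i}+y_iq+O(q^2)$.
\end{theorem}

Both theorems are proved in \S5.

\section{Smoothing the disk counts}

Take two general configurations $Q,P_1,\ldots,P_k$ and $Q',P_1',\ldots,P_k'$. Let
$\vol$ be the standard area form on $M_\RR$, and let $\beta\ge0$ be a smooth function
of integral one supported in a small ball around $0$. Small means that, in
either configuration, the points stay general when each $P_i$ is moved
independently by a vector in this ball. On $Y=M_\RR\times[0,1]$, let $\mu_i$ be the
pull-back of $\beta\,\vol$ under
\[
(\xi,t)\longmapsto\xi-(1-t)P_i-tP_i'.
\]
This is a closed two-form with compact support. We do not assume that the
intermediate configurations are general.

Let $v\in M_\RR$ act on $Y$ by translation. Call a smooth form $\eta$ on $Y$
\emph{$v$-finite} if, for each compact $K\subseteq Y$, it vanishes on $K+sv$ for all
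$s\gg0$. For such a form, put
\[
(H_v\eta)(\xi,t)=\int_0^\infty(\iota_v\eta)(\xi+sv,t)\,\dd s.
\]
This is again smooth and $v$-finite. Since $\iota_vH_v\eta=0$, Cartan's formula gives
\begin{equation}\label{homotopy}
\iota_v\,\dd H_v\eta=\mathcal L_vH_v\eta=-\iota_v\eta.
\end{equation}

\begin{construction}\label{forms}
To each admissible type $\tau$ we attach a form $\omega_\tau$ on $Y$ of degree $\cd\tau$.
For a leg, $\omega_\tau=1$. For the marked edge $i$, $\omega_\tau=\mu_i$. For
$\tau=\tau'\vee\tau''$, with vectors $v=v'+v''$, put
\[
\omega_\tau=\begin{cases}
H_v(\omega_{\tau'}\wedge\omega_{\tau''})&\text{in case (a) of Definition \ref{admissible},}\\
(v'\wedge v'')\,H_v(\omega_{\tau'}\wedge\omega_{\tau''})&\text{in case (b).}
\end{cases}
\]
When $\cd\tau'=\cd\tau''=1$, this does not depend on the order of $\tau',\tau''$.

We check by induction that $\omega_{\tau'}\wedge\omega_{\tau''}$ is $v$-finite, and that
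$\omega_\tau$ is supported in a strip parallel to $v$ when $\cd\tau=1$. If $\cd\tau=1$, the
product is supported in the support of some $\mu_i$ or in the intersection of
two non-parallel strips. So it has compact support, and both claims follow.
If $\cd\tau=0$, the product is supported in a strip parallel to $v'$, and $v$ is
transverse to this strip.

Finally, summing over admissible types, set
\[
W=\sum_{\cd\tau=0}\omega_\tau\,u_{I(\tau)}z^{\Delta(\tau)},\qquad
A=\sum_{\cd\tau=1}\omega_\tau\,u_{I(\tau)}z^{\Delta(\tau)},\qquad
\mu=\sum_i\mu_iu_i.
\]
These are forms on $Y$ with values in $R_k[x_0,x_1,x_2]$. Modulo the ideal
$\fom=(u_1,\ldots,u_k)$ we have $W\equiv W_0$ and $A\equiv0$, $\mu\equiv0$.
\end{construction}

Let $\theta_j=x_j\,\partial/\partial x_j$ and $\partial_j=\theta_{j-1}-\theta_{j+1}$, so that
$\partial_jz^n=(r(n)\wedge m_j)z^n$. Define
\[
\{f,g\}=\sum_j\partial_jf\wedge\theta_jg,\qquad\text{so that}\qquad
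\{z^n,z^{n'}\}=\big(r(n)\wedge r(n')\big)z^{n+n'}.
\]
This is the usual Poisson bracket of the torus, extended to forms on $Y$ by
the wedge product. The exterior derivative $\dd$ acts on $Y$ only.

\begin{proposition}\label{equations}
We have $\dd W+\{A,W\}=0$ and $\dd A+\frac12\{A,A\}+\mu W=0$.
\end{proposition}

\begin{proof}
Call the left-hand sides $\shE_1$ and $\shE_2$. Let $H$ act on the coefficient of $z^n$
by $H_{r(n)}$. Since $u_i^2=0$, Construction \ref{forms} says that
\[
W=W_0+H\{A,W\},\qquad A=H\big(\mu W+\tfrac12\{A,A\}\big).
\]
So by \eqref{homotopy}, the coefficient of $z^n$ in $\shE_1$ or $\shE_2$ is killed by
$\iota_{r(n)}$. It is also $r(n)$-finite, and no term with $r(n)=0$ occurs. If such a
coefficient is closed, then by Cartan's formula it is invariant under
translation along $r(n)$, and hence zero.

The operator $\dd_A=\dd+\{A,\cdot\}$ has curvature $\Theta=\dd A+\frac12\{A,A\}$. The
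identities $\dd_A\Theta=0$ and $\dd_A^2=\{\Theta,\cdot\}$, together with $\dd\mu=0$ and
$\{W,W\}=0$, give
\[
\dd\shE_2+\{A,\shE_2\}=\mu\wedge\shE_1,\qquad
\dd\shE_1+\{A,\shE_1\}=\{\shE_2,W\}.
\]
Suppose $\shE_1$ and $\shE_2$ vanish modulo $\fom^l$, as they do for $l=0$. Modulo
$\fom^{l+1}$, the first identity shows that $\shE_2$ is closed, hence zero. The second
then shows the same for $\shE_1$. Since $\fom^{k+1}=0$, this completes the proof.
\end{proof}

The next lemma is all we need to know about the forms at infinity.

\begin{lemma}\label{halfplane}
For $i\ne j$, let $\chi$ be the linear function on $M_\RR$ with $\chi(r(n))=n_i-n_j$. Let
$U=\{\chi>C\}\subseteq Y$, with $C$ so large that $\mu|_U=0$. If $\tau$ is admissible, is not a
leg, and $\omega_\tau|_U\ne0$, then $\chi(v(\tau))\le-\cd\tau$.
\end{lemma}

\begin{proof}
Take a smallest counterexample $\tau$. It is not a marked edge, so
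$\tau=\tau'\vee\tau''$ and $\cd\tau\le1$. By integrality $\chi(v)\ge0$, so rays in direction $v$
starting in $U$ stay in $U$. Hence neither $\omega_{\tau'}$ nor $\omega_{\tau''}$ vanishes
identically on $U$. We are thus in case (b), with $\chi(v')\le-1$ and
$\cd\tau''=\cd\tau$. Also $\chi(v'')\le1-\cd\tau''$, by minimality or because $\tau''$ is a
leg. Adding gives $\chi(v)\le-\cd\tau$, a contradiction.
\end{proof}

We now return to tropical curves. Identify $M_\RR$ with $M_\RR\times\{0\}\subseteq Y$,
orient $\rho_j$ by $m_j$, and orient the two-dimensional cones by $\vol$. Integration
over a point means evaluation. For an admissible bouquet with
$\cd B=\dim\sigma$, put
\[
\omega_{B,\sigma}=w(B,\sigma)\bigwedge_{\tau\in B}\omega_\tau,
\]
where two one-forms, if present, are taken in the order used to define
$w(B,\sigma)$.

\begin{lemma}\label{count}
The integral $\int_{Q+\sigma}\omega_{B,\sigma}$ equals $\Mult(B,\sigma)$ if $(B,\sigma)$ is rigid,
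and is zero otherwise.
\end{lemma}

\begin{proof}
Construction \ref{forms} commutes with restriction to $M_\RR$. Put
$a^\flat=\iota_a\vol$, so that
\[
a^\flat\wedge b^\flat=(a\wedge b)\vol,\qquad
\iota_{a+b}a^\flat=\iota_ba^\flat=a\wedge b.
\]
Each factor $v'\wedge v''$ in Construction \ref{forms} therefore appears squared.
By induction, $\omega_\tau$ is a non-negative function times $1$, $v(\tau)^\flat$ or $\vol$.
The factor $w(B,\sigma)$ is squared in the same way on restricting $\omega_{B,\sigma}$ to
$Q+\sigma$. So the integral is non-negative, and it suffices to compute it up to
sign.

Up to sign, $H_v$ is pull-back by $(\xi,s)\mapsto\xi+sv$ followed by integration over
$s\ge0$. It is applied once for each bounded edge, so
\[
\int_{Q+\sigma}\omega_{B,\sigma}=\pm\Mult(B,\sigma)
\int_{\sigma\times\RR_{\ge0}^{e(B)}}\ev_{B,\sigma}^*
\bigwedge_{i\in I(B)}\beta\big(\xi_i-(P_i-Q)\big)\vol_i,
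\]
where $\xi_i$ and $\vol_i$ are the coordinate and area form on the $i$-th factor of
$M_\RR^{I(B)}$. The iterated integrals may be combined because each integrand is a
constant form times a non-negative function.

By \eqref{edges}, the source and target of $\ev_{B,\sigma}$ have the same dimension.
If this map is singular, the last integrand is zero, and $(B,\sigma)$ is not
rigid by Lemma \ref{dimension}. Otherwise the last integral is, up to sign,
the mass which the product of the bumps gives to $C_{B,\sigma}$. As $\beta$ has small
support, this is $1$ if $(P_i-Q)_{i\in I(B)}$ lies in the interior of $C_{B,\sigma}$, that is,
if $(B,\sigma)$ is rigid, and $0$ if not.
\end{proof}

Comparing with \eqref{Wk}, we obtain
\begin{equation}\label{WQ}
W_k(Q)=y_0+W(Q).
\end{equation}

\section{Evaluation of the periods by Stokes' theorem}

Consider the following forms on $Y$, of degrees zero, one and two:
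\[
F=e^W,\qquad F_j=e^W\partial_jA,\qquad G=e^W\big(\mu+\tfrac12\{A,A\}\big).
\]
They take values in $R_k[x_0,x_1,x_2]\,e^{W_0}$. Since $u_i^2=0$, expanding
$e^{W-W_0}$ gives
\begin{equation}\label{expansion}
e^{W_0}\sum_{\cd B=\dim\sigma}\omega_{B,\sigma}\,u_{I(B)}z^{\Delta(B)}=
\begin{cases}
F&\text{if }\sigma=\{0\},\\
F_j&\text{if }\sigma=\rho_j,\\
G&\text{if }\dim\sigma=2,
\end{cases}
\end{equation}
the sum being over admissible bouquets.

Fix $d\ge0$, adjoin $\alpha$ to the coefficients, and put $D_j=\theta_j-d-\alpha$. Note
that $\partial_j=D_{j-1}-D_{j+1}$.

\begin{lemma}\label{descent}
We have $\dd F=-\sum_jD_jF_j$ and $\dd F_j=(D_{j+1}-D_{j-1})G$.
\end{lemma}

\begin{proof}
Since $\sum_j\partial_j=0$ and $\sum_j\theta_j\partial_j=0$, Proposition \ref{equations} gives
\[
\sum_jD_jF_j=F\sum_j\partial_jA\;\theta_jW=F\{A,W\}=-\dd F.
\]
Next, we have $\{A,W\}\wedge\partial_jA=\frac12\{A,A\}\,\partial_jW$. To see this, expand in
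monomials, antisymmetrize in the two factors $A$, and use the identity
\[
(a\wedge v)(b\wedge m_j)-(b\wedge v)(a\wedge m_j)=(a\wedge b)(v\wedge m_j)
\]
for $a,b,v\in M$. So Proposition \ref{equations} also gives
\begin{align*}
\dd F_j&=F\,(\dd W\wedge\partial_jA+\partial_j\dd A)\\
&=-F\big(\tfrac12\{A,A\}\,\partial_jW+\tfrac12\partial_j\{A,A\}+\mu\,\partial_jW\big)
=-\partial_jG.\qedhere
\end{align*}
\end{proof}

The formula of Lemma \ref{periods} is a product over the three variables,
so consider one variable $x$, with $D=x\,\partial/\partial x-d-\alpha$. Define linear
functionals on polynomials times $e^x$ by
\[
\lambda(x^ne^x)=c(d-n),\qquad \eps(x^ne^x)=\alpha\,\delta_{n,d}.
\]
Write $\lambda=\lambda_++\lambda_-$, where $\lambda_+$ retains the terms with $n\le d$ and $\lambda_-$
those with $n>d$. We have $D(x^ne^x)=x^{n+1}e^x-(d-n+\alpha)x^ne^x$, so $\lambda D=0$ by
\eqref{crec}. Hence $\lambda_-D(x^ne^x)$ vanishes unless $n=d$, when it equals
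$c(-1)=\alpha$. Thus
\begin{equation}\label{key}
\lambda D=0,\qquad\lambda_-D=\eps,\qquad\lambda_+D=-\eps.
\end{equation}

In three variables put $\Lambda_d=\lambda\otimes\lambda\otimes\lambda$, the factors acting on
$x_0,x_1,x_2$ in this order. Abbreviate $\lambda_+\otimes\eps\otimes\lambda_-$ to $\br+\eps-$, and
so on. Both $\lambda_-$ and $\eps$ are divisible by $\alpha$, so \emph{a symbol containing
no $+$ is zero}. We write $\sum_\cyc$ for the sum over the three cyclic
permutations of the indices $0,1,2$, which also permute the slots of the
symbols.

\begin{proposition}\label{stokes}
We have
\[
\Lambda_dF(Q)=\br+++F(Q)+\sum_\cyc\int_{Q+\rho_1}\br+\eps+F_1
+\sum_\cyc\int_{Q+\sigma_{1,2}}\br+\eps\eps G.
\]
\end{proposition}

\begin{proof}
Expanding $\lambda=\lambda_++\lambda_-$ in each slot gives
\begin{equation}\label{split}
\Lambda_d=\br++++\sum_\cyc\big(\br+-++\br+--\big).
\end{equation}

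Let $(\xi_1,\xi_2)$ be the standard coordinates on $M_\RR$, so that
$\xi_j(r(n))=n_j-n_0$. By Lemma \ref{halfplane} and \eqref{expansion}, where
$\xi_j\gg0$ the terms $z^ne^{W_0}$ of $F$ have $n_j\le n_0$, and those of $F_1$ have $n_j<n_0$.
Now $\br+-\pm$ only sees terms with $n_0<n_1$, and $\br+\eps-$ only sees terms with
$n_0\le n_1<n_2$. So $\br+-\pm F$ vanishes far out on $Q+\rho_1$, and $\br+\eps-F_1$ has
compact support on $Q+\sigma_{1,2}$.

We can therefore integrate $-\dd F=\sum_jD_jF_j$ along $Q+\rho_1$. By \eqref{key}, and
since $\br\eps--=0$, this gives
\begin{align*}
\br+-+F(Q)&=\int_{Q+\rho_1}\big(-\br\eps-+F_0+\br+\eps+F_1-\br+-\eps F_2\big),\\
\br+--F(Q)&=\int_{Q+\rho_1}\big(\br+\eps-F_1+\br+-\eps F_2\big).
\end{align*}
Substitute these in \eqref{split}. The two terms with $F_2$ cancel, and a cyclic
permutation turns $\int_{Q+\rho_1}\br\eps-+F_0$ into $\int_{Q+\rho_2}\br+\eps-F_1$. We are
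left with the first two terms of the proposition, and the cyclic sum of
\begin{align*}
\int_{Q+\rho_1}\br+\eps-F_1-\int_{Q+\rho_2}\br+\eps-F_1
&=\int_{Q+\sigma_{1,2}}\br+\eps-(D_2-D_0)G\\
&=\int_{Q+\sigma_{1,2}}\br+\eps\eps G.
\end{align*}
Here the first equality is Stokes' theorem with Lemma \ref{descent}, and the
second follows from \eqref{key} and $\br\eps\eps-=0$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{independence} and \ref{main}]
The right-hand side of Proposition \ref{stokes} has one term for each
$\sigma\in\Sigma$. Its symbol has $\eps$ in the slots $j$ with $m_j\in\sigma$, and $+$ in the
others. This symbol sends $z^{\Delta(B)}e^{W_0}$ to
$\alpha^{\dim\sigma}\prod_jc(d-\Delta(B)_j)$ if \eqref{fits} holds, and to zero if not.
Rigid bouquets are admissible by Lemma \ref{dimension}, so
\eqref{expansion}, Lemma \ref{count} and \eqref{Nd} give
\begin{equation}\label{answer}
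\Lambda_dF(Q)=\sum_IN_d(I)\,u_I.
\end{equation}
The same argument applies on $M_\RR\times\{1\}$ to the configuration
$Q',P_1',\ldots,P_k'$.

By Lemma \ref{descent} and \eqref{key}, we have
$\dd\Lambda_dF=-\sum_j\Lambda_dD_jF_j=0$. So $\Lambda_dF$ is constant on $Y$, and $N_d(I)$ is the
same for the two configurations. Taking the $P_i'$ to be a permutation of the
$P_i$ shows that it depends on $I$ only through $|I|$. It does not involve the
points $P_i$ with $i\notin I$, so it is also independent of $k$. This proves
Theorem \ref{independence}.

Each monomial $u_Iz^n$ of $W(Q)-W_0$ has $|n|-|I|=1$. So the coefficient of $u_Iz^n$
in $e^{q(W(Q)-W_0)}$ is $q^{|n|-|I|}$ times its coefficient in $e^{W(Q)-W_0}$. Now
\eqref{WQ}, Lemma \ref{periods} and \eqref{answer} give
\[
\sum_{i=0}^2\alpha^i\int_{\Xi_i}e^{qW_k(Q)}\Omega
=q^{3\alpha}\,e^{qy_0}\kappa^\alpha\sum_{d\ge0}\sum_I
N_d(I)\,q^{3d-|I|}\kappa^du_I.
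\]
We have $\kappa=e^{y_1}$ and $\sum_{|I|=l}u_I=y_2^l/l!$. By \eqref{N0}, the terms with $d=0$
add up to $1+qy_2(\alpha/q)^2$. For $d\ge1$, we have
$q^{3d-|I|}\alpha^i=q^{\nu+2}(\alpha/q)^i$ with $\nu=3d+i-2-|I|$. Hence the right-hand side is
$q^{3\alpha}J^\trop$ with $T_i$ replaced by $(\alpha/q)^i$, that is, $\varphi_i=J_i^\trop$. The last
assertion of Theorem \ref{main} holds because
$J^\trop\equiv T_0+q\sum_iy_iT_i$ modulo $q^2$.
\end{proof}

\begin{example}
Take $k=1$ and $P_1\in Q+\Int\sigma_{1,2}$ general. Then $W(Q)=W_0+u_1x_1x_2$, and
\eqref{answer} gives $N_d(\{1\})=c(d)\,c(d-1)^2$. For $d=0$ this is $\alpha^2$, as in
\eqref{N0}. For $d=1$ it is $1-\alpha+\alpha^2$, so
\[
\langle T_2,T_2\rangle_1^\trop=1,\qquad
\langle T_2,\psi T_1\rangle_1^\trop=-1,\qquad
\langle T_2,\psi^2T_0\rangle_1^\trop=1.
\]
\end{example}

\section{Other toric surfaces}

I close by noting where the fan of $\PP^2$ was used. The proofs of Proposition
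\ref{equations} and Lemma \ref{count} do not depend on the particular vectors
$m_j$. The equations of Proposition \ref{equations} have the shape of the
two-dimensional Yang--Mills equations, with the Poisson algebra as gauge
algebra and $\mu$ as area form. That the periods involve the $P_i$ only through
$y_2=\int_{M_\RR}\mu$ is the analogue of the fact that this theory sees only the
total area \cite{Wi}.

The proof of Lemma \ref{halfplane} needs an integral linear function which is
at most one on every generator of the fan, and \S5 needs enough such
functions to control each cone. For a general toric surface they need not
exist. In addition, as Gross points out in \cite[\S6]{Gr}, tropical disks may
then miss curves in the toric boundary. I make no claim about that case.

\end{document}
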